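\documentclass[12pt]{amsart}

\usepackage{amsmath}
\usepackage{amscd}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Az}{\mathbb{A}}
\newcommand{\Cz}{\mathbb{C}}
\newcommand{\Fz}{\mathbb{F}}
\newcommand{\Zz}{\mathbb{Z}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\reg}{^{\times}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Ad}{Ad}

\begin{document}

\title[An index map for ring C*-algebras]{K-theory for ring C*-algebras of polynomial rings via an index map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the formula of Cuntz and Li for the K-theory of the ring C*-algebra of $\Fz_q[T]$. The main tool is an index map built from the leading coefficient of a polynomial. This map is injective, and its injectivity forces the relevant Pimsner-Voiculescu sequences to split. Neither the duality between finite and infinite adeles nor the evaluation of any boundary map is needed.
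\end{abstract}

\maketitle

\section{Introduction}

Ring C*-algebras go back to \cite{Cun2} and \cite{CuLi1}. For the polynomial ring over a finite field, their K-theory was determined by Cuntz and Li (\cite{CuLi3}, Theorem 7.2): for every prime power $q$,
\[
  K_*(\fA[\Fz_q[T]]) \cong \tilde{K}_0(C^*(\Fz_q\reg)) \otimes_{\Zz} \Lambda^*(\Gamma)
\]
as $\Zz/2\Zz$-graded groups, where $\Gamma$ is a free abelian complement of $\Fz_q\reg$ in $\Fz_q(T)\reg$. The aim of this note is a simpler proof of this theorem.

Up to Morita equivalence, the algebra in question is the crossed product of an AF-algebra by $\Gamma$. One adjoins the generators of $\Gamma$ one at a time, and the difficulty is to show that each generator after the first acts trivially on the K-theory obtained so far. Cuntz and Li move to the infinite adeles by means of the duality theorem of \cite{CuLi2}. There they construct invariant projections and unitaries, form products of their classes with the help of commutative tori, and follow these products through the boundary maps. Li \cite{Li} takes the same route for function fields with one infinite place. For number fields, Bruce, Kubota and Takeishi \cite{BKT} have replaced duality by groupoid homology, spectral sequences and Raven's equivariant Chern character.

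Our approach is to detect K-theory classes instead of constructing them. The leading coefficient of a rational function is unchanged by adding terms of lower degree and by multiplying with monic polynomials. The first property gives representations of the AF-algebra which agree modulo compact operators, and the second makes them covariant for one and the same unitary representation of $\Gamma$. So we get an equivariant index map into a group on which $\Gamma$ acts trivially. If this map is injective at one stage, then the next generator must act trivially, and a diagram chase gives injectivity at the next stage.

Several ingredients are borrowed. The order in which the generators are adjoined is that of \cite{CuLi3}, and our Section \ref{first} is a shortened version, over the finite adeles, of the AF-computation in \cite{CuLi3}, Section 5. Characters applied to a first nonzero coefficient already occur in \cite{CuLi3} and \cite{Li}, where they serve to build partial isometries. The index map is induced by a quasi-homomorphism in the sense of Cuntz \cite{Cun1}, and resembles the construction of Julg and Valette for trees \cite{JuVa}. Carrying an injective invariant through successive Pimsner-Voiculescu sequences is an idea from Elliott's work on noncommutative tori \cite{Ell}. What we add is the index map itself and the observation that it is injective.

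The note is organized in the following way. We first state the two results which we quote (Section \ref{review}) and fix notation (Section \ref{not}). Next we treat the AF-algebra and the generator $T$ (Section \ref{first}). Then we construct the index map (Section \ref{index}) and use it to adjoin the remaining generators (Section \ref{final}).

\section{Review}
\label{review}

Throughout, $q$ is a prime power, $R = \Fz_q[T]$ and $K = \Fz_q(T)$. The ring C*-algebra $\fA[R] \subseteq \cL(\ell^2(R))$ is generated by the operators $\xi_r \mapsto \xi_{br+a}$ for $a,b \in R$, $b \neq 0$, where $(\xi_r)$ is the standard basis.

Let $\hat{R}$ be the profinite completion of $R$ and $\Az_f = \bigcup_g g^{-1}\hat{R}$ the finite adele ring. Here and below, $g$ and $h$ denote monic polynomials. The field $K$ is dense in $\Az_f$, we have $K \cap \hat{R} = R$, and the compact open subgroups $g\hat{R}$ form a neighbourhood basis of $0$. The group $K \rtimes K\reg$ acts on $\Az_f$ by affine maps. By \cite{CuLi1} (Theorem 2 and Remark 3 in the arXiv version), $\fA[R]$ is the full corner of the crossed product cut out by the characteristic function of $\hat{R}$. In particular:

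\begin{theorem}
\label{Morita}
$K_*(\fA[R]) \cong K_*(C_0(\Az_f) \rtimes K \rtimes K\reg)$.
\end{theorem}

Beyond the basic properties of K-theory, the only other result we need is the Pimsner-Voiculescu sequence (\cite{PV}; see also \cite{Bla}, Section 10.2).

\begin{theorem}
\label{PV}
For an automorphism $\alpha$ of a C*-algebra $A$, there is an exact sequence
\[
  \dotsb \to K_i(A) \xrightarrow{\id - \alpha_*} K_i(A) \to K_i(A \rtimes_\alpha \Zz) \to K_{i+1}(A) \xrightarrow{\id - \alpha_*} \dotsb
\]
($i \in \Zz/2\Zz$), in which $K_i(A) \to K_i(A \rtimes_\alpha \Zz)$ is induced by the inclusion. It is natural with respect to equivariant homomorphisms.
\end{theorem}

\section{Notations}
\label{not}

Put $F = \Fz_q\reg$. We extend the degree to $K$ by $\deg(a/b) = \deg a - \deg b$ and $\deg 0 = -\infty$. Let $\sgn: K\reg \to F$ be the homomorphism which sends a polynomial to its leading coefficient, and let $\Gamma$ be its kernel. We also set $\sgn(0) = 1$. For $x, a \in K$ we then have
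\begin{equation}
\label{sgn}
  \sgn(\gamma x) = \sgn(x) \text{ if } \gamma \in \Gamma, \qquad
  \sgn(x+a) = \sgn(x) \text{ if } \deg x > \deg a.
\end{equation}
The group $\Gamma$ is free abelian on the monic irreducible polynomials, which we list as $f_0 = T, f_1, f_2, \dotsc$, and $K\reg = F \times \Gamma$. (A different complement of $F$ is used in \cite{CuLi3}. This does not affect the theorem, as every complement is isomorphic to $K\reg / F$.)

As in \cite{CuLi3}, we write $v^a$ ($a \in K$) and $t_b$ ($b \in K\reg$) for the unitary multipliers implementing translation and multiplication, so that $t_b v^a = v^{ba} t_b$. The group $\Gamma$ acts by $\mu_\gamma = \Ad t_\gamma$ on
\[
  A_{-1} = C_0(\Az_f) \rtimes K \rtimes F.
\]
Let $\Gamma_m = \langle f_0, \dotsc, f_m \rangle$, with $\Gamma_{-1}$ trivial, and $A_m = A_{-1} \rtimes \Gamma_m$. Then $A_m \cong A_{m-1} \rtimes_{\mu_{f_m}} \Zz$ for $m \geq 0$. By Theorem \ref{Morita} and continuity of K-theory,
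\begin{equation}
\label{lim}
  K_*(\fA[R]) \cong \varinjlim K_*(A_m).
\end{equation}

Let $e_g$ be the characteristic function of $g\hat{R}$. It commutes with $t_c$ for $c \in F$, and hence with the projections
\[
  p_\psi = \tfrac{1}{q-1} \sum_{c \in F} \overline{\psi(c)}\, t_c \qquad (\psi \in \widehat{F}).
\]
These are the minimal projections of $C^*(F)$. Finally, let $X$ be the set of nontrivial characters of $F$, and put $L = \Zz^X \cong \Zz^{q-2}$. The reduced group $\tilde{K}_0(C^*(F)) = K_0(C^*(F)) / \Zz \cdot [1]$ is identified with $L$ by sending $[p_\psi]$ to
\[
  \ell_\psi = (\delta_{\psi,\chi} - \delta_{\psi,1})_{\chi \in X}.
\]

\section{The first two steps}
\label{first}

\subsection{A filtration}

The finite $\Fz_q$-vector spaces
\[
  V_g = \{ x \in g^{-1}R : \deg x < \deg g \}
\]
increase with respect to divisibility of $g$, and their union is $K$. Let $B_g \subseteq A_{-1}$ be the linear span of the elements $v^a e_g t_c v^{-b}$ with $a,b \in V_g$ and $c \in F$.

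\begin{lemma}
\label{filt}
The $B_g$ form a directed family of finite dimensional C*-subalgebras with dense union in $A_{-1}$. The group $K_0(B_g)$ has the basis $[e_g p_\psi]$, $\psi \in \widehat{F}$. If $g$ divides $h$ and $n = \deg h - \deg g$, then $B_g \subseteq B_h$, and in $K_0(B_h)$ we have
\begin{equation}
\label{conn}
  [e_g p_\psi] = [e_h p_\psi] + \tfrac{q^n-1}{q-1} [e_h], \qquad [e_g] = q^n [e_h].
\end{equation}
\end{lemma}

\begin{proof}
Since $V_g \cap gR = \{0\}$, we have $e_g v^{-b} v^a e_g = \delta_{a,b} e_g$ for $a,b \in V_g$. So the $v^a e_g v^{-b}$ are matrix units, and $B_g$ is a full matrix algebra over $e_g C^*(F) \cong C^*(F)$. This gives the basis of $K_0(B_g)$.

By division with remainder, the space $W = gR \cap V_h$ has $q^n$ elements and is a system of representatives for $gR/hR \cong g\hat{R}/h\hat{R}$. Hence
\[
  e_g = \sum_{w \in W} v^w e_h v^{-w}
  \quad \text{and} \quad
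  v^a e_g t_c v^{-b} = \sum_{w \in W} v^{a+w} e_h t_c v^{-(b+c^{-1}w)}.
\]
Thus $v^a e_g t_c v^{-b}$ lies in $B_h$ whenever $a,b \in V_h$. This shows $B_g \subseteq B_h$. It also shows density, since the elements $v^a e_g t_c v^{-b}$ with arbitrary $g$ and $a,b \in K$, $c \in F$ span a dense subspace of $A_{-1}$.

For $0 \neq w \in W$, let $y = v^w e_h v^{-w}$. The projections $t_c y t_c^*$, $c \in F$, are mutually orthogonal; let $y'$ be their sum. Then $z = \sqrt{q-1}\, y p_\psi \in B_h$ satisfies
\[
  z z^* = (q-1)\, y p_\psi y = y, \qquad
  z^* z = \sum_{c \in F} p_\psi t_c y t_c^* p_\psi = y' p_\psi.
\]
So each of the $\frac{q^n-1}{q-1}$ orbits of $F$ in $W \setminus \{0\}$ contributes $[y' p_\psi] = [y] = [e_h]$ to $[e_g p_\psi]$, while $w = 0$ contributes $[e_h p_\psi]$. This is the first formula in \eqref{conn}. Summing over $\psi$ gives the second.
\end{proof}

\begin{corollary}
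\label{KAF}
We have $K_1(A_{-1}) = 0$, and there is an exact sequence
\[
  0 \to \Zz[\tfrac{1}{q}] \to K_0(A_{-1}) \overset{\varphi}{\to} L \to 0
\]
in which $q^{-\deg g} \mapsto [e_g]$ and $\varphi([e_g p_\psi]) = \ell_\psi$.
\end{corollary}

\begin{proof}
$K_1$ vanishes because $A_{-1}$ is AF. By \eqref{conn}, the exact sequences $0 \to q^{-\deg g}\Zz \to K_0(B_g) \to L \to 0$ defined by the same formulas are compatible with the inclusions $B_g \subseteq B_h$. Now take the inductive limit.
\end{proof}

\subsection{Adjoining $T$}

Let $\beta = \id - (\mu_T)_*$ on $K_0(A_{-1})$.

\begin{proposition}
\label{KA0}
The map $\varphi$ induces an isomorphism $\coker \beta \to L$, and it maps $\ker \beta$ injectively onto a subgroup of $L$ containing $(q-1)L$. Consequently, $K_0(A_0) \cong L$ and $K_1(A_0) \cong L$.
\end{proposition}

\begin{proof}
We have $\mu_T(e_g p_\psi) = e_{Tg} p_\psi$, so \eqref{conn} yields
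\[
  \beta([e_g p_\psi]) = [e_{Tg}], \qquad \beta([e_g]) = (q-1)[e_{Tg}].
\]
By the first formula, the image of $\beta$ is $\Zz[\frac{1}{q}] = \ker \varphi$. By the second, $\beta$ acts on $\ker \varphi$ as multiplication by $\frac{q-1}{q}$, so that $\ker \beta \cap \ker \varphi = 0$. Moreover, $(q-1)[e_g p_\psi] - [e_g]$ lies in $\ker \beta$ and is sent to $(q-1)\ell_\psi$ by $\varphi$. In particular, $\ker \beta$ is free abelian of the same rank as $L$. Finally, $K_0(A_0) \cong \coker \beta$ and $K_1(A_0) \cong \ker \beta$ by Theorem \ref{PV}.
\end{proof}

\section{The index map}
\label{index}

We now realize $\varphi$ as a $\Gamma$-equivariant index. This will allow us to extend it to all the algebras $A_m$.

On $\ell^2(K)$, let $C_0(\Az_f)$ act by multiplication operators and $K \rtimes F$ by affine permutations of the basis $(\xi_x)_{x \in K}$. This defines a representation $\pi$ of $A_{-1}$. For $\gamma \in \Gamma$ and $\chi \in \widehat{F}$, consider the unitaries
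\[
  u_\gamma \xi_x = \xi_{\gamma x}, \qquad D_\chi \xi_x = \chi(\sgn(x))\, \xi_x.
\]
Let $\theta_\chi$ be the dual automorphism of $A_{-1}$, which fixes $C_0(\Az_f) \rtimes K$ and sends $t_c$ to $\chi(c) t_c$. We define representations of $A_{-1}$ by
\[
  \pi_\chi(y) = D_\chi^* \, \pi(\theta_\chi(y)) \, D_\chi.
\]
Thus $\pi_1 = \pi$. We write $\cK$ for the compact operators on $\ell^2(K)$ and $P$ for the projection onto $\Cz \xi_0$.

\begin{lemma}
\label{key}
Let $y \in A_{-1}$, $\gamma \in \Gamma$ and $\chi, \psi \in \widehat{F}$. Then
\begin{enumerate}
\item[(a)] $\pi_\chi(\mu_\gamma(y)) = u_\gamma \pi_\chi(y) u_\gamma^*$;
\item[(b)] $\pi_\chi(y) - \pi_1(y) \in \cK$;
\item[(c)] $\pi_\chi(e_g p_\psi) = Q + \delta_{\psi,\chi} P$, where $Q$ is a projection orthogonal to $P$ which does not depend on $\chi$.
\end{enumerate}
\end{lemma}

\begin{proof}
Statement (a) is clear for $\chi = 1$. It follows in general because $\theta_\chi$ commutes with $\mu_\gamma$ and, by \eqref{sgn}, $D_\chi$ commutes with $u_\gamma$.

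For (b), we may assume that $y = v^a t_c k$, where $k \in C_0(\Az_f)$ is supported in some $h^{-1}\hat{R}$. Then
\[
  \pi_\chi(y) \xi_x = \chi\Big( \frac{c \, \sgn(x)}{\sgn(cx+a)} \Big)\, k(x)\, \xi_{cx+a}.
\]
By \eqref{sgn}, the argument of $\chi$ is $1$ if $\deg x > \deg a$. Only finitely many $x \in h^{-1}R$ satisfy $\deg x \leq \deg a$. Hence $\pi_\chi(y) - \pi_1(y)$ has finite rank.

For (c), take $a = 0$ and $k = e_g$ in this formula. It shows that $\pi_\chi(e_g t_c)\xi_x$ is independent of $\chi$ for $x \neq 0$, and that $\pi_\chi(e_g t_c) \xi_0 = \chi(c) \xi_0$. So the projection $\pi_\chi(e_g p_\psi)$ is independent of $\chi$ on $\xi_0^\perp$ and sends $\xi_0$ to $\delta_{\psi,\chi} \xi_0$.
\end{proof}

Consider the C*-algebras $J = \bigoplus_{\chi \in X} \cK$ and
\[
  E = \Big\{ (y, (z_\chi)_\chi) \in A_{-1} \oplus \bigoplus_{\chi \in X} \cL(\ell^2(K)) : z_\chi - \pi_1(y) \in \cK \text{ for all } \chi \Big\}.
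\]
We let $\gamma \in \Gamma$ act by $\mu_\gamma$ on $y$ and by $\Ad u_\gamma$ on each $z_\chi$. By (a) and (b), the exact sequence $0 \to J \to E \to A_{-1} \to 0$ is $\Gamma$-equivariant and has the two equivariant splittings
\[
  s(y) = (y, (\pi_\chi(y))_\chi), \qquad s'(y) = (y, (\pi_1(y))_\chi).
\]
Put $J_m = J \rtimes \Gamma_m$ and $E_m = E \rtimes \Gamma_m$. We obtain exact sequences $0 \to J_m \to E_m \to A_m \to 0$ with two splittings $s_m$ and $s'_m$. By split exactness, $K_*(J_m)$ embeds into $K_*(E_m)$ as the kernel of the map to $K_*(A_m)$. So we can define the \emph{index map}
\[
  \Phi_m = (s_m)_* - (s'_m)_* : K_*(A_m) \to K_*(J_m) \qquad (m \geq -1).
\]

\begin{lemma}
\label{Phiphi}
Under the identification $K_0(J) = \Zz^X = L$, we have $\Phi_{-1} = \varphi$ on $K_0(A_{-1})$.
\end{lemma}

\begin{proof}
By Lemma \ref{key} (c), $r = (e_g p_\psi, (Q)_\chi)$ is a projection in $E$, and we have orthogonal sums
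\[
  s(e_g p_\psi) = r + (0, (\delta_{\psi,\chi} P)_\chi), \qquad
  s'(e_g p_\psi) = r + (0, (\delta_{\psi,1} P)_\chi).
\]
Therefore $\Phi_{-1}([e_g p_\psi]) = \ell_\psi$.
\end{proof}

\begin{lemma}
\label{diag}
Let $m \geq 0$, and write $\beta_i$ for $\id - (\mu_{f_m})_*$ on $K_i(A_{m-1})$. Then $\Phi_{m-1} \circ \beta_i = 0$, and there is a commutative diagram with exact rows
\[
  \begin{CD}
  0 @>>> \coker \beta_i @>>> K_i(A_m) @>>> \ker \beta_{i+1} @>>> 0 \\
  @. @VVV @VV{\Phi_m}V @VVV @. \\
  0 @>>> K_i(J_{m-1}) @>>> K_i(J_m) @>>> K_{i+1}(J_{m-1}) @>>> 0
  \end{CD}
\]
whose outer vertical arrows are induced by $\Phi_{m-1}$.
\end{lemma}

\begin{proof}
Apply the naturality in Theorem \ref{PV} to $s_{m-1}$, to $s'_{m-1}$ and to the inclusion $J_{m-1} \to E_{m-1}$. As all the maps $K_*(J_n) \to K_*(E_n)$ are injective, it follows that $\Phi_{m-1}$ and $\Phi_m$ form a morphism from the Pimsner-Voiculescu sequence of $A_m = A_{m-1} \rtimes \Zz$ to that of $J_m = J_{m-1} \rtimes \Zz$.

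It remains to see that $f_m$ acts trivially on $K_*(J_{m-1})$. Since $\Gamma$ is abelian, the unitary multiplier $(u_{f_m})_\chi$ of $J$ is $\Gamma$-invariant. As a multiplier of $J_{m-1}$, it therefore commutes with the canonical unitaries of $\Gamma_{m-1}$, and so it implements the action of $f_m$ on all of $J_{m-1}$. Conjugation by a unitary multiplier is trivial on K-theory.
\end{proof}

\section{Final result}
\label{final}

\begin{proposition}
\label{inj}
For every $m \geq 0$, the map $\Phi_m$ is injective. For every $m \geq 1$, the inclusion $A_{m-1} \to A_m$ gives rise to exact sequences
\begin{equation}
\label{ses}
  0 \to K_i(A_{m-1}) \to K_i(A_m) \to K_{i+1}(A_{m-1}) \to 0.
\end{equation}
\end{proposition}

\begin{proof}
In the diagram of Lemma \ref{diag}, $\Phi_m$ is injective as soon as the outer vertical arrows are. For $m = 0$, they are injective by Proposition \ref{KA0}, Lemma \ref{Phiphi} and $K_1(A_{-1}) = 0$.

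Now let $m \geq 1$ and suppose that $\Phi_{m-1}$ is injective. Then $\Phi_{m-1} \circ \beta_i = 0$ forces $\beta_i = 0$ for both values of $i$. Hence the upper row of the diagram is \eqref{ses}, and the outer vertical arrows are given by $\Phi_{m-1}$ itself. So $\Phi_m$ is injective.
\end{proof}

We can now deduce the theorem of Cuntz and Li.

\begin{theorem}
\label{main}
For every prime power $q$, there is an isomorphism of $\Zz/2\Zz$-graded abelian groups
\[
  K_*(\fA[\Fz_q[T]]) \cong \tilde{K}_0(C^*(\Fz_q\reg)) \otimes_{\Zz} \Lambda^*(\Gamma),
\]
where $\tilde{K}_0(C^*(\Fz_q\reg))$ sits in degree $0$ and $\Lambda^*(\Gamma)$ is graded by parity.
\end{theorem}

\begin{proof}
Proposition \ref{KA0} provides a graded isomorphism $K_*(A_0) \cong L \otimes \Lambda^*(\Gamma_0)$. Suppose that we have a graded isomorphism $K_*(A_{m-1}) \cong L \otimes \Lambda^*(\Gamma_{m-1})$ for some $m \geq 1$. This group is free, so \eqref{ses} splits. Thus $K_*(A_m)$ is the direct sum of $K_*(A_{m-1})$ and a copy of $K_*(A_{m-1})$ with the opposite grading. Since
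\[
  \Lambda^*(\Gamma_m) = \Lambda^*(\Gamma_{m-1}) \oplus \big( \Lambda^*(\Gamma_{m-1}) \wedge f_m \big),
\]
the given isomorphism extends to a graded isomorphism $K_*(A_m) \cong L \otimes \Lambda^*(\Gamma_m)$. The theorem follows by passing to the limit \eqref{lim}.
\end{proof}

The case $q = 2$ is included: there $L = 0$ and $J = 0$, and the K-theory vanishes.

We close with a comparison of what the two proofs give beyond the theorem. As in \cite{CuLi3}, the product on the right hand side can be transported to $K_*(\fA[R])$. The explicit unitaries found there live over the infinite adeles, and we do not reconstruct them; our isomorphism depends on a choice of splittings. On the other hand, the index map involves no such choice. The action of $\Gamma$ on $J$ comes from a unitary representation, so $J \rtimes \Gamma \cong J \otimes C^*(\Gamma)$, and the $\Phi_m$ combine to an embedding
\[
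  K_*(\fA[\Fz_q[T]]) \hookrightarrow \tilde{K}_0(C^*(\Fz_q\reg)) \otimes_{\Zz} K_*(C^*(\Gamma)).
\]
By Proposition \ref{KA0}, Lemma \ref{diag} and the five lemma, it becomes an isomorphism after inverting $q-1$.

\begin{thebibliography}{CuLi3}

\bibitem[Bla]{Bla} B. \textsc{Blackadar},
  \emph{K-Theory for Operator Algebras}, second edition, Cambridge University Press, 1998.

\bibitem[BKT]{BKT} C. \textsc{Bruce}, Y. \textsc{Kubota} and T. \textsc{Takeishi},
  \emph{Groupoid homology and K-theory for algebraic actions from number theory}, arXiv:2407.01952.

\bibitem[Cun1]{Cun1} J. \textsc{Cuntz},
  \emph{Generalized homomorphisms between C*-algebras and KK-theory},
  in: Dynamics and Processes, Lecture Notes in Math. \emph{1031}, Springer, 1983, 31--45.

\bibitem[Cun2]{Cun2} J. \textsc{Cuntz},
  \emph{C*-algebras associated with the $ax+b$-semigroup over $\mathbb{N}$},
  in: K-Theory and Noncommutative Geometry, European Mathematical Society, 2008, 201--215.

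\bibitem[CuLi1]{CuLi1} J. \textsc{Cuntz} and X. \textsc{Li},
  \emph{The regular C*-algebra of an integral domain},
  in: Quanta of Maths, Clay Math. Proc. \emph{11} (2010), 149--170; arXiv:0807.1407.

\bibitem[CuLi2]{CuLi2} J. \textsc{Cuntz} and X. \textsc{Li},
  \emph{C*-algebras associated with integral domains and crossed products by actions on adele spaces},
  J. Noncommut. Geom. \emph{5} (2011), 1--37.

\bibitem[CuLi3]{CuLi3} J. \textsc{Cuntz} and X. \textsc{Li},
  \emph{K-theory for ring C*-algebras attached to function fields}, arXiv:0911.5023;
  published as \emph{K-theory for ring C*-algebras attached to polynomial rings over finite fields},
  J. Noncommut. Geom. \emph{5} (2011), 331--349.

\bibitem[Ell]{Ell} G. A. \textsc{Elliott},
  \emph{On the K-theory of the C*-algebra generated by a projective representation of a torsion-free discrete abelian group},
  in: Operator Algebras and Group Representations, Vol. I, Pitman, 1984, 157--184.

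\bibitem[JuVa]{JuVa} P. \textsc{Julg} and A. \textsc{Valette},
  \emph{K-theoretic amenability for $SL_2(\mathbb{Q}_p)$, and the action on the associated tree},
  J. Funct. Anal. \emph{58} (1984), 194--215.

\bibitem[Li]{Li} X. \textsc{Li},
  \emph{K-theory for ring C*-algebras attached to function fields with only one infinite place}, arXiv:1104.1058.

\bibitem[PV]{PV} M. \textsc{Pimsner} and D. \textsc{Voiculescu},
  \emph{Exact sequences for K-groups and Ext-groups of certain cross-product C*-algebras},
  J. Operator Theory \emph{4} (1980), 93--118.

\end{thebibliography}

\end{document}
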